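\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Global Existence for the Anisotropic Compressible Stokes System\\ with Measure Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quasi-stationary compressible Stokes system with a bounded, measurable and coercive viscosity tensor, on the torus or in a bounded Lipschitz domain of any dimension. For the pressure $a\rho^\gamma$, $\gamma\ge1$, we prove that every finite nonnegative measure is the initial density of a global weak solution. This class of data is the largest possible: every weak solution has a measure as its initial trace. Moreover $\int\rho^\gamma(t)\le Ct^{-1+1/\gamma}$, and this rate is attained whenever the trace has a singular part. For integrable data the pressure need only be comparable to $\rho^\gamma$ at infinity. For data of finite energy it may be any locally Lipschitz function with at least linear growth. The proof follows the Young measure of the density along the trajectories of the limit flow, and treats separately those which start from an infinite density.
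\end{abstract}

\section{Introduction}

\subsection{Presentation of the main results}

The quasi-stationary Stokes system describes a compressible viscous fluid whose inertia is negligible. It is used for slow flows in porous media and in living tissues, and it is related to mean field models for vortices in superconductors. For isotropic viscosities the theory goes back to P.-L. Lions \cite[Chapter 8]{Li}. Non-monotone pressure laws were treated by Bresch and Jabin \cite{BJ2} for data of finite energy, and by Szlenk \cite{Sz}, with uniqueness, for bounded data. A non-Newtonian version with bounded data is studied in \cite{PS}.

Anisotropy makes the relation between the pressure and the divergence of the velocity nonlocal. Bresch and Jabin \cite{BJ} overcame this difficulty for the Navier--Stokes system when the anisotropy is small. For the Stokes system, Bresch and Burtea \cite{BB} removed the smallness condition by using the viscous dissipation to control a defect measure of the pressure; see also \cite{BB2} for stationary flows. Their theorem is the starting point of the present work. It gives a global weak solution on $\T^3$ for $p=a\rho^\gamma$, $\gamma>1$, and $\rho_0\in L^\gamma$. The viscosity coefficients are Lipschitz in $(t,x)$ and satisfy a lower semicontinuity condition and an $L^{3/2-\delta}$ elliptic estimate, and the force satisfies $f,\partial_tf\in L^2(0,T;L^{6/5})$. They point out that their method does not seem to reach other pressure laws, even convex ones.

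Our main purpose is to remove the assumption of finite initial energy, and to allow the initial mass to be concentrated on points, curves or any other set. Measure data are classical for the porous medium equation \cite{BCP}. They have also been treated for its nonlocal variants \cite{STV} and for the vortex density equation \cite{LZ}. These theories rest on an $L^1$--$L^\infty$ smoothing effect, and no such bound is available for the anisotropic Stokes system.

Let $d\ge1$, let $T>0$ be arbitrary, and let $\Omega$ be either $\T^d$ or a bounded connected Lipschitz domain of $\mathbb R^d$. In $Q=(0,T)\times\Omega$ we consider
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
-\dv\big(A(t,x)\nabla u\big)+\nabla p(\rho)=f,
\end{array}\right.
\qquad \rho|_{t=0}=\mu .
\end{equation}
Here $(A\nabla u)_{ij}=\sum_{k,l} A_{ijkl}\partial_lu_k$, which includes all stresses that are linear in the strain tensor. The velocity belongs to the space $W$, equal to $H^1_0(\Omega)^d$ in a domain and to the zero-mean fields of $H^1(\T^d)^d$ on the torus. We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$. Throughout the paper we assume the following.
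\begin{itemize}
\item The tensor $A$ belongs to $L^\infty(Q)$, and there is $\alpha>0$ such that for a.e. $t$
\begin{equation}\label{coer}
\int_\Omega A(t)\nabla v:\nabla v\ge\alpha\|\nabla v\|_2^2\qquad\text{for all }v\in W.
\end{equation}
\item The force $f$ belongs to $L^2(0,T;W')$.
\item The pressure $p$ is continuous on $[0,\infty)$, locally Lipschitz on $(0,\infty)$, and satisfies $\liminf_{s\to\infty}p(s)/s>0$.
\end{itemize}
The potential energy is $H(s)=s\int_1^sp(\xi)\xi^{-2}\,d\xi$. For data of infinite energy we use one of the following conditions, where $\gamma\ge1$. The second implies the first.
\begin{gather}
0<\liminf_{s\to\infty}\frac{p(s)}{s^\gamma}\le\limsup_{s\to\infty}\frac{p(s)}{s^\gamma}<\infty,\label{P1}\\
\operatorname*{ess\,lim}_{s\to\infty}\frac{p'(s)}{s^{\gamma-1}}=a\gamma\quad\text{for some }a>0.\label{P2}
\end{gather}

\begin{definition}
A \emph{weak solution} is a pair $(\rho,u)$ with $\rho\ge0$ such that $p(\rho)\in L^2((\tau,T)\times\Omega)$ and $u\in L^2(\tau,T;W)$ for every $\tau>0$, the continuity equation holds against test functions in $C_c^\infty((0,T)\times\overline\Omega)$, and the momentum equation holds in $W'$ for a.e. $t$.
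\end{definition}

For a weak solution, $\rho\in C((0,T];L^1(\Omega))$ by Lemma \ref{DL} below, and the mass $\int_\Omega\rho(t)$ is constant. Our main result is the following.

\begin{theorem}\label{main}
Let $\mu$ be a finite nonnegative Borel measure on $\overline\Omega$, with Lebesgue decomposition $\mu=\rho_0\,dx+\mu_s$. Assume one of the following:
\begin{itemize}
\item[(a)] $p$ satisfies \eqref{P2}, and $\mu$ is arbitrary;
\item[(b)] $p$ satisfies \eqref{P1}, and $\mu_s=0$;
\item[(c)] $\mu_s=0$ and $H(\rho_0)\in L^1(\Omega)$.
\end{itemize}
Then \eqref{sys} has a weak solution such that, as $t\to0$,
\begin{equation}\label{init}
\rho(t)\,dx\to\mu\ \text{ weakly-$*$ on }\overline\Omega,\qquad\rho(t)\to\rho_0\ \text{ in measure}.
\end{equation}
If $\mu_s=0$, then $\rho\in C([0,T];L^1(\Omega))$. In case (c), moreover, $p(\rho)\in L^2(Q)$, $u\in L^2(0,T;W)$ and $\sup_t\int_\Omega H(\rho(t))<\infty$.
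\end{theorem}

The second result shows that the class of data in (a) cannot be enlarged. It also gives the exact rate at which a singular measure is regularized.

\begin{theorem}\label{trace}
Assume \eqref{P1}. Every weak solution of mass at most $M$ satisfies
\begin{equation}\label{smooth}
\int_\Omega\rho^\gamma(t)+\int_{t/2}^t\big(\|p(\rho)\|_2^2+\|\nabla u\|_2^2\big)\le C\,t^{-1+1/\gamma},\qquad 0<t\le T,
\end{equation}
where $C$ depends only on $M,T,\Omega,p,\alpha,\|A\|_{L^\infty}$ and $\|f\|_{L^2(0,T;W')}$. As $t\to0$, $\rho(t)\,dx$ converges weakly-$*$ to a measure $\mu$ on $\overline\Omega$. If $\mu$ is not absolutely continuous, then
\[
\liminf_{t\to0}\ t^{1-1/\gamma}\int_\Omega\rho^\gamma(t)>0 .
\]
\end{theorem}

\begin{remark}
For $p=as^\gamma$, case (c) contains the theorem of \cite{BB}, and of the hypotheses made there on $A$ it keeps only boundedness and coercivity. It also covers every nonconstant nondecreasing convex law, for instance $e^s$. Case (b) allows laws such as $s^\gamma(2+\sin e^s)$. Case (a) covers $as^\gamma$, every nonconstant polynomial with positive leading coefficient, and any Lipschitz modification of these laws on a bounded interval.
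\end{remark}

The paper is organized as follows.
\begin{itemize}
\item Section \ref{formal} explains the argument formally.
\item Section \ref{stab} contains the tools, the proof of Theorem \ref{trace}, and the weak stability result, Theorem \ref{stability}, which is the core of the paper.
\item In Section \ref{constr} we construct solutions and prove Theorem \ref{main}.
\item Section \ref{appl} treats nonlocal viscosities and states what remains open. The elliptic estimates are proved in the Appendix.
\end{itemize}

\subsection{Formal approach to control oscillations when the energy is infinite}\label{formal}

Take $p=s^\gamma$ and $f=0$. On $\mathbb R/\mathbb Z$ with $A=1$, a solution starting from a Dirac mass is $\rho=L^{-1}\one_{\{|x|<L/2\}}$, where $L'=L^{1-\gamma}(1-L)$ and $L(0)=0$. Thus $L\sim(\gamma t)^{1/\gamma}$ and $\|\nabla u\|_2\sim ct^{-1+1/(2\gamma)}$. The total dissipation is infinite, but $\nabla u\in L^1(0,T;L^2)$. Estimate \eqref{smooth} says that this last bound holds in general.

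\medskip\noindent\emph{Earlier approaches.} In the isotropic periodic case, $\dv u$ is a multiple of $p(\rho)$ minus its mean. The density then solves a scalar differential equation along each trajectory, which gives pointwise bounds \cite{Li,Sz}. In the anisotropic case $\dv u=\M p(\rho)$, where $\M$ is a nonlocal operator that is nonnegative on $L^2$ but obeys no maximum principle. The method of \cite{BB} exploits this positivity to show that $\int(\overline{\rho^\gamma}-\rho^\gamma)^{1/\gamma}$ does not increase, the bar denoting a weak limit. This functional has no meaningful initial value when $\rho_0\notin L^\gamma$.

\medskip\noindent\emph{The approach of this paper.} As in \cite{Se,Hi}, we describe the oscillations of a sequence of solutions by a Young measure. Let $\av{\cdot}$ denote the average for the joint Young measure of $\rho$ and $D=\dv u$, and put $r=\av\rho$ and $z=\rho/r$. The positivity used in \cite{BB} takes the pointwise form
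\[
\Cov(p,D)\ge c\Var(p).
\]
We follow the Young measure along the trajectories of the limit velocity. The natural variable is $w=r^{-1/2}$, in agreement with the square-root geometry of \cite{KLMP}. The $L^2$ norm of $w'$ with respect to mass is at most $\frac12\|\dv u\|_2$. Hence $w(0+)$ exists on almost every trajectory, and there are two cases.

If $w(0+)>0$, we use the defect $h^2=\av{(\sqrt z-1)^2}$. It vanishes initially and satisfies $h'\le C\Var(p)^{1/2}$. We repeat the proof of \eqref{smooth} inside the Young measure, where $h^2$ plays the role of the mass. This gives
\[
\int_0^t\Var(p)^{1/2}\le Ct^{1/(2\gamma)}\sup_{(0,t)}h,
\]
and therefore $h=0$ for small times.

If $w(0+)=0$, nothing is known about the initial oscillations. However, $w$ cannot leave $0$ faster than $t^{1/(2\gamma)}$ along a sequence of times, so $\int_0r^\gamma\,dt=\infty$. The relative energy $e$ of $z$ satisfies $e'\le-cr^\gamma e^2$. The oscillations have thus undergone an infinite amount of damping before any positive time, and $e=0$.

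\section{Weak stability of sequences of weak solutions}\label{stab}

Adding a constant to $p$ does not change the system, so we assume that
\begin{equation}\label{norm}
p(s)\ge c_0(1+s),\qquad c_0>0.
\end{equation}
We write $a\wedge b=\min(a,b)$, and $\pi_\Omega$ for the mean of $\pi$. If $\Omega$ is a domain, we extend densities and velocities by zero to a torus $\T$ containing $\overline\Omega$. The continuity equation then holds on $\T$. In the periodic case $\T=\Omega$.

\subsection{Functional analysis tools}

For $\pi\in L^2(\Omega)$, let $S(t)\pi\in W$ be the solution $v$ of $-\dv(A(t)\nabla v)+\nabla\pi=0$, given by the Lax--Milgram lemma. Put $\M(t)\pi=\dv S(t)\pi$. The momentum equation reads
\begin{equation}\label{mom}
u=Sp(\rho)+u_f,\qquad\|\nabla u_f(t)\|_2\le C\|f(t)\|_{W'},
\end{equation}
where $u_f$ does not depend on $\rho$. The next lemma is proved in the Appendix.

\begin{lemma}\label{ell}
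There are $c,C,\delta>0$ such that, for a.e. $t$:
\begin{itemize}
\item[(i)] $\|\nabla S\pi\|_2\le C\|\pi\|_2$ and $\int_\Omega\pi\M\pi\ge c\|\pi-\pi_\Omega\|_2^2$;
\item[(ii)] $\|\M\pi\|_m\le C\|\pi\|_m$ for $m=2\pm\delta$ and $\pi\in L^2\cap L^m$;
\item[(iii)] for $\phi\in C_c^\infty(\Omega)$, the commutator $[\M,\phi]$ is compact on $L^2(\Omega)$.
\end{itemize}
\end{lemma}

The embedding $W\subset L^{2d/(d-1)}$ (read $L^\infty$ if $d=1$) and interpolation give
\begin{equation}\label{flux}
\|zu\|_1\le C\|z\|_1^{1/d}\|z\|_2^{1-1/d}\|\nabla u\|_2 .
\end{equation}
If $\rho\ge0$ has mass at most $M$, then $\|(\rho-j)_+\|_1\le(M/j)^{1/2}\|\rho\|_2$. Hence
\begin{equation}\label{fluxtail}
\|(\rho-j)_+u\|_1\le C(M/j)^{1/(2d)}\|\rho\|_2\|\nabla u\|_2 .
\end{equation}

We use the DiPerna--Lions theory in the following standard form \cite{DL,Li,NS}.

\begin{lemma}\label{DL}
Let $I$ be a bounded interval, $z\in L^2(I\times\T)$ and $u\in L^2(I;H^1(\T))$. If the subscript $\varepsilon$ denotes mollification in space, then $\dv(z_\varepsilon u)-\dv(zu)_\varepsilon\to0$ in $L^1(I\times\T)$. If $\partial_tz+\dv(zu)=G\in L^1(I\times\T)$, then $z\in C(\overline I;L^1(\T))$, and
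\[
\partial_tb(z)+\dv(b(z)u)+(zb'(z)-b(z))\dv u=b'(z)G
\]
for every $b\in C^1$ with bounded derivative.
\end{lemma}

Let $\mathcal Q$ be the set of nonnegative Lipschitz functions on $[0,\infty)$ that vanish near $0$ and are constant near infinity. For $q\in\mathcal Q$ put
\[
b_q(s)=-s\int_s^\infty q(\xi)\xi^{-2}\,d\xi .
\]
This function is $C^1$, vanishes at $0$ and is constant near infinity. It satisfies $sb_q'-b_q=q$ and $b_q''=q'/s$. Every weak solution therefore satisfies
\begin{equation}\label{ren}
\partial_tb_q(\rho)+\dv(b_q(\rho)u)+q(\rho)\dv u=0 .
\end{equation}

The next lemma turns such equations into differential equations along trajectories. All functions are identified with Borel representatives. The weight in the proof is in the spirit of \cite{BJ}.

\begin{lemma}\label{traj}
Let $r\ge0$ solve $\partial_tr+\dv(ru)=0$ on $(0,T)\times\T$, with $ru\in L^1((0,T)\times\T)$. Assume that $r$, $u$ and $\nabla u$ belong to $L^2((\tau,T)\times\T)$ for every $\tau>0$. There is a finite measure $\eta$ on $C([0,T];\T)$, concentrated on absolutely continuous solutions of $X'=u(t,X)$, such that
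\begin{equation}\label{push}
\int F(X(t))\,d\eta(X)=\int_\T F\,r(t)\,dx\qquad(0<t\le T,\ F\ge0\text{ Borel}).
\end{equation}
Evaluating functions at $(t,X(t))$, we have the following.
\begin{itemize}
\item[(i)] If $G\in L^1((\tau,T)\times\T)$ with $\tau>0$, then $G\in L^1(\tau,T)$ along $\eta$-a.e. curve.
\item[(ii)] Along $\eta$-a.e. curve, $r$ agrees a.e. with a positive, locally absolutely continuous function on $(0,T]$, and $r'=-r\dv u$.
\item[(iii)] If $z\in L^2_{\rm loc}$ and $G\in L^1_{\rm loc}$ satisfy $\partial_tz+\dv(zu)\le G$ in $\mathcal D'((0,T)\times\T)$, then $(z/r)'\le G/r$ in $\mathcal D'(0,T)$ along $\eta$-a.e. curve.
\end{itemize}
\end{lemma}

\begin{proof}
The existence of $\eta$ is Ambrosio's superposition principle \cite[Section 3]{AC}. By \eqref{push}, a property that holds for a.e. $(t,x)$ holds for a.e. $t$ along $\eta$-a.e. curve.

Fix $\tau,R>0$. Since $r\dv u\in L^1((\tau,T)\times\T)$, the function $\dv u$ is integrable on $(\tau,T)$ along $\eta$-a.e. curve. For $t\ge\tau$ put
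\[
\theta(t,X)=\one_{\{r(\tau,X(\tau))\le R\}}\exp\Big(-\int_\tau^t|\dv u|(t',X(t'))\,dt'\Big),
\]
and let $\zeta(t)\,dx$ be the image of $\theta(t,\cdot)\eta$ under $X\mapsto X(t)$. Then $0\le\zeta\le r$, $\zeta(\tau)\le R$, and
\[
\partial_t\zeta+\dv(\zeta u)=-|\dv u|\,\zeta .
\]
Apply Lemma \ref{DL} with a convex $b\ge0$ whose zero set is $(-\infty,R]$. Since $0\le\zeta b'(\zeta)-b(\zeta)\le\zeta b'(\zeta)$, the integral $\int b(\zeta)$ does not increase. Thus $\zeta\le R$, and
\[
\int\theta(T,X)\int_\tau^T|G(t,X(t))|\,dt\,d\eta\le R\|G\|_{L^1((\tau,T)\times\T)}.
\]
Letting $R\to\infty$ proves (i). Applying (i) to a series, we also see that a sequence tending to $0$ in $L^1((\tau,T)\times\T)$ has a subsequence tending to $0$ in $L^1(\tau,T)$ along $\eta$-a.e. curve.

Let $z,G$ be as in (iii). Mollify in space, and then in time at a much smaller scale. By Lemma \ref{DL} we obtain, on any compact time interval, smooth functions $z_n\to z$ in $L^2$ and functions $G_n\to G$ in $L^1$ such that
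\[
\partial_tz_n+u\cdot\nabla z_n+z_n\dv u\le G_n\quad\text{a.e.}
\]
Along $\eta$-a.e. curve this reads $z_n'+z_n\dv u\le G_n$. For a subsequence, $z_n$, $z_n\dv u$ and $G_n$ converge in $L^1$ along $\eta$-a.e. curve. Hence $z'+z\dv u\le G$. The choices $z=\pm r$, $G=0$ give $r'=-r\dv u$. By \eqref{push}, $r>0$ for a.e. $t$ along $\eta$-a.e. curve, and (ii) follows. Multiplying the inequality for $z$ by $1/r$ gives (iii).
\end{proof}

The last lemma will be used once in $\Omega$ and once inside the Young measure.

\begin{lemma}\label{ode}
Let $y$ be absolutely continuous on $[t/4,t]$. Assume that $y'+N^2\le F$ and $0\le y\le\kappa N$ a.e., where $\kappa>0$ and $0\le F\in L^1$. Then
\[
y(t)+\int_{t/2}^tN^2\le\frac{4\kappa^2}t+\int_{t/4}^tF .
\]
\end{lemma}

\begin{proof}
The function $\tilde y(\tau)=y(\tau)-\int_{t/4}^\tau F$ satisfies $\tilde y'\le-\kappa^{-2}\tilde y_+^2$. Hence $\tilde y(t/2)\le4\kappa^2/t$. It remains to integrate $y'+N^2\le F$ over $(t/2,t)$.
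\end{proof}

\subsection{Estimates for weak solutions}

Let $\rho\ge0$ have mass at most $M$, and let $u$ be given by \eqref{mom}. Since $\rho\le2M/|\Omega|$ on at least half of $\Omega$, we have $\|p(\rho)\|_2\le C\|p(\rho)-p(\rho)_\Omega\|_2+C$. Lemma \ref{ell}(i) and Young's inequality then give, for every $B\in L^2(\Omega)$,
\begin{equation}\label{diss}
\int_\Omega(p(\rho)-B)\dv u\ge c\|p(\rho)\|_2^2-C\big(1+\|B\|_2^2+\|f\|_{W'}^2\big).
\end{equation}
The constants depend on $p$ only through its maximum on $[0,2M/|\Omega|]$.

For real $k\ge1$, let $\lambda_k$ be the least integer greater than $\max_{[0,k]}p$, and put
\[
q_k=(p-\lambda_k)_+,\qquad H_k(s)=s\int_0^sq_k(\xi)\xi^{-2}\,d\xi,\qquad\Lambda_k=\sup_{s\ge0}\frac{(p(s)\wedge\lambda_k)^2}{1+s}.
\]
The functions $q_k$ and $H_k$ vanish on $[0,k]$, and $|H-H_1|\le C(1+s)$. For $j\in\mathbb N$ we have $q_k\wedge j\in\mathcal Q$. Let $H_k^j$ be defined as $H_k$ with $q_k\wedge j$ in place of $q_k$. It differs from $b_{q_k\wedge j}$ by a linear function, and $H_k^j\uparrow H_k$ as $j\to\infty$.

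Under \eqref{P1}, $p$ is comparable to $1+s^\gamma$, so $\lambda_k\le Ck^\gamma$. For $s>k$ we have $H_k(s)\le Cs\int_k^s\xi^{\gamma-2}d\xi\le Cs^\gamma\log(s/k)$. Therefore
\begin{equation}\label{tail}
\Lambda_k\le Ck^{2\gamma-1},\qquad H_k(s)\le C(s/k)^{1/2}p(s)\one_{\{s>k\}}\qquad\text{under \eqref{P1}}.
\end{equation}

Let $(\rho,u)$ be a weak solution, and put $E_k(t)=\int_\Omega H_k(\rho(t))$. Integrate \eqref{ren} with $q=q_k\wedge j$ between two positive times and let $j\to\infty$. If $E_k$ is finite at one time, we find that it is locally absolutely continuous on $(0,T]$, with $E_k'=-\int q_k(\rho)\dv u$. By \eqref{diss} with $B=p(\rho)\wedge\lambda_k$,
\begin{equation}\label{Ek}
E_k'+c\|p(\rho)\|_2^2\le C\big(1+\Lambda_k+\|f\|_{W'}^2\big).
\end{equation}
If $p(\rho)\in L^2(Q)$, then $\rho\in C([0,T];L^1)$ and the same argument applies from $t=0$. Taking $k=1$, we obtain in that case
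\begin{equation}\label{energy}
\sup_{[0,T]}E_1+\int_0^T\big(\|p(\rho)\|_2^2+\|\nabla u\|_2^2\big)\le C(1+E_1(0)).
\end{equation}
Here $C$ depends on $p$ only through its restriction to $[0,\max(1,2M/|\Omega|)]$.

\begin{proof}[Proof of Theorem \ref{trace}]
By \eqref{tail} and the Cauchy--Schwarz inequality, $E_k\le Ck^{-1/2}\|p(\rho)\|_2$. In particular $E_k$ is finite and \eqref{Ek} holds. Fix $t$ and choose $k=(T/t)^{1/\gamma}$. Lemma \ref{ode} gives
\[
E_k(t)+\int_{t/2}^t\|p(\rho)\|_2^2\le C\Big(\frac1{kt}+tk^{2\gamma-1}+1\Big)\le Ct^{-1+1/\gamma}.
\]
If $s\ge C'k$ with $C'$ large, then $q_k\ge p/2$ on $[s/2,s]$, and so $H_k(s)\ge cs^\gamma$. Thus $s^\gamma\le CH_k(s)+Ck^{\gamma-1}s$ for all $s$. Together with \eqref{mom}, this proves \eqref{smooth}.

With the same $k$ we have $\|\rho\|_2^2\le kM+Ck^{2-2\gamma}\|p(\rho)\|_2^2$, whence $\int_{t/2}^t\|\rho\|_2^2\le Ct^{1-1/\gamma}$. We use \eqref{flux} and H\"older's inequality on each dyadic interval and sum. This yields
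\begin{equation}\label{L1}
\int_0^t\|\nabla u\|_2\le Ct^{1/(2\gamma)},\qquad\int_0^t\|\rho u\|_1\le Ct^{1/(2d\gamma)}.
\end{equation}
The second bound and the continuity equation show that $\int\phi\rho(t)$ has a limit as $t\to0$ for every smooth $\phi$. The mass is bounded, so the trace $\mu$ exists.

Suppose that $m_s=\mu_s(\overline\Omega)>0$. For $k>0$ put $y=\|(\sqrt\rho-\sqrt k)_+\|_2$. Lemma \ref{DL} with $b(s)=(\sqrt s-\sqrt k)_+^2$ gives $|(y^2)'|\le\sqrt k\,y\,\|\dv u\|_2$. Also $b(s)\ge s-2\sqrt{ks}$, so for every continuous $\phi$ with $0\le\phi\le1$,
\[
\liminf_{t\to0}y(t)^2\ge\int\phi\,d\mu-2\sqrt{kM}\,\|\phi\|_2 .
\]
Since $\mu_s$ is singular, $\phi$ can be chosen with $\|\phi\|_2$ arbitrarily small and $\int\phi\,d\mu_s$ arbitrarily close to $m_s$. By \eqref{L1} we obtain $y(t)\ge\sqrt{m_s}-C\sqrt k\,t^{1/(2\gamma)}$. Take $k=\varepsilon t^{-1/\gamma}$ with $C\sqrt\varepsilon=\sqrt{m_s}/2$. Then $\int_{\{\rho>k\}}\rho(t)\ge m_s/4$, and so $\int\rho^\gamma(t)\ge k^{\gamma-1}m_s/4$.
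\end{proof}

\subsection{Weak stability of solutions of \eqref{sys}}

The first alternative in the next theorem is the stability statement for data of infinite energy. The other two are needed in Section \ref{constr}.

\begin{theorem}\label{stability}
Let $\rho_n\in C([0,T];L^1(\Omega))$ be nonnegative. Assume that
\[
\rho_n(0)\,dx\to\mu=\rho_0\,dx+\mu_s\ \text{ weakly-$*$},\qquad\rho_n(0)\to\rho_0\ \text{ in measure},
\]
and that one of the following holds.
\begin{itemize}
\item[(I)] The pairs $(\rho_n,u_n)$ are weak solutions, and $p,\mu$ satisfy (a) or (b) of Theorem \ref{main}.
\item[(II)] The pairs $(\rho_n,u_n)$ are weak solutions for pressures $p_n$ that satisfy \eqref{norm} and agree with $p$ on $[0,n]$. The sequence $p_n(\rho_n)$ is bounded in $L^2(Q)$, and $\mu_s=0$.
\item[(III)] The pressure $p$ is nondecreasing near infinity, $p(\rho_n)$ is bounded in $L^2(Q)$, $u_n=Sp(\rho_n)+u_f$, and $\mu_s=0$. For every nondecreasing $q\in\mathcal Q$ and all large $n$,
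\begin{equation}\label{appr}
\begin{gathered}
\partial_t\rho_n+\dv(\rho_nu_n)=\dv R_n,\\
\partial_tb_q(\rho_n)+\dv(b_q(\rho_n)u_n)+q(\rho_n)\dv u_n\le\dv R_n^q
\end{gathered}
\end{equation}
in $\mathcal D'((0,T)\times\T)$, where $R_n\to0$ and $R_n^q\to0$ in $L^1((0,T)\times\T)$.
\end{itemize}
Then, along a subsequence, $\rho_n\to r$ strongly in $L^1(Q)$ and $u_n\rightharpoonup u$ in $L^2(\tau,T;W)$ for every $\tau>0$. The pair $(r,u)$ is a weak solution satisfying \eqref{init}. If $\mu_s=0$, then $r\in C([0,T];L^1(\Omega))$. In cases (II) and (III), $p(r)\in L^2(Q)$.
\end{theorem}

\begin{proof}
Put $P_n=p_n(\rho_n)$ in case (II) and $P_n=p(\rho_n)$ otherwise. Then $P_n-p(\rho_n)\to0$ in measure. By \eqref{ren}, the relations \eqref{appr} also hold in cases (I) and (II), with zero remainders.

The sequences $P_n$, $\rho_n$ and $\nabla u_n$ are bounded in $L^2((\tau,T)\times\Omega)$ for every $\tau>0$. In case (I) this follows from \eqref{smooth}. By \eqref{L1} in case (I), and by \eqref{flux} in the other cases, there is a function $\omega(t)$ tending to $0$ as $t\to0$ such that
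\begin{equation}\label{omega}
\int_0^t\big(\|\nabla u_n\|_2+\|\rho_nu_n\|_1\big)\le\omega(t).
\end{equation}

After extraction, $u_n\rightharpoonup u$, and $(\rho_n,\dv u_n)$ generates a Young measure $\nu_{t,x}$ on $[0,\infty)\times\mathbb R$. We denote its variables by $(\rho,D)$. We write $\av\cdot$, $\Var$ and $\Cov$ for the mean, variance and covariance under $\nu_{t,x}$, and we put
\[
r=\av\rho,\qquad\overline D=\av D=\dv u,\qquad N=\Var(p(\rho))^{1/2}.
\]
By linearity, $u=S\av p+u_f$. By lower semicontinuity, $\av{p^2+D^2}$ belongs to $L^1((\tau,T)\times\Omega)$ for every $\tau>0$, and to $L^1(Q)$ in cases (II) and (III). In case (I), $\nabla u$ inherits the bounds in \eqref{smooth} and \eqref{L1}.

\step{Step 1: compactness in time and the limit equations.}
Fix a compact interval $I\subset(0,T)$. We say that a sequence $\pi_n$ has property $(*)$ if it is bounded in $L^2(I\times\Omega)$ and
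\[
\int_I\Big|\int_\Omega\pi_n\phi\,dx\Big|\,dt\to0\qquad\text{for every smooth }\phi .
\]
Let $q\in\mathcal Q$ be nondecreasing and let $\phi\ge0$. The functions $t\mapsto\int b_q(\rho_n)\phi$ are uniformly bounded. By \eqref{appr}, their derivatives are bounded above by a bounded sequence of $L^1(I)$. They are therefore bounded in $BV(I)$, and $b_q(\rho_n)-\av{b_q}$ has property $(*)$.

Any $C^2$ function $F$ that vanishes near $0$ and is constant near infinity is a difference of two such functions $b_q$. To see this, split $(sF'-F)'$ into its positive and negative parts. By uniform approximation, $F(\rho_n)-\av F$ has property $(*)$ for every continuous $F$ with a finite limit at infinity. We take $F=p\wedge j$ and use $\|P_n-P_n\wedge j\|_{L^1(I\times\Omega)}\le C/j$. It follows that $P_n-\av p$ has property $(*)$.

Let $\mathcal K(t)$ be a measurable, uniformly bounded family of compact operators on $L^2(\Omega)$, and let $\pi_n$ have property $(*)$. We claim that
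\begin{equation}\label{cpt}
\|\mathcal K\pi_n\|_2\to0\ \text{ in }L^1(I),\quad\text{and in }L^2(I)\text{ if }\pi_n^2\text{ is equi-integrable}.
\end{equation}
Indeed, along a further subsequence of any subsequence, $\one_{\{\|\pi_n(t)\|_2\le R\}}\pi_n(t)\rightharpoonup0$ in $L^2(\Omega)$ for a.e. $t$ and every $R$. The set where $\|\pi_n(t)\|_2>R$ has measure at most $C/R^2$. Hence $\|\mathcal K\pi_n\|_2\to0$ in measure on $I$, and \eqref{cpt} follows.

Taking $\mathcal K=S$, we obtain $u_n\to u$ in $L^1(I;L^2)$. We can now pass to the limit in \eqref{appr}, using \eqref{fluxtail} for the term $\rho_nu_n$. We find $\partial_tr+\dv(ru)=0$ and
\begin{equation}\label{limren}
\partial_t\av{b_q}+\dv(\av{b_q}u)\le-\av{qD}
\end{equation}
for nondecreasing $q\in\mathcal Q$. In cases (I) and (II), \eqref{limren} holds with equality for all $q\in\mathcal Q$. The pair $(r,u)$ satisfies \eqref{omega}, and $r\in C((0,T];L^1)$. Finally, $|\int\phi\,r(t)-\int\phi\,d\mu|\le\|\nabla\phi\|_\infty\,\omega(t)$ for smooth $\phi$, so $r(t)\,dx\to\mu$ weakly-$*$.

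\step{Step 2: the covariance inequality.}
We prove that, a.e. in $Q$,
\begin{equation}\label{cov}
\Cov(p,D)\ge cN^2,\qquad\Var(D)\le CN^2 .
\end{equation}
We first remove concentrations by truncation, as in \cite{FMP}, and then localize by a commutator argument, as in \cite{Ta}.

Choose $j_n\to\infty$ so slowly that $\int_{I\times\Omega}(P_n\wedge j_n)^2\to\int_{I\times\Omega}\av{p^2}$. For fixed $j$, the integral of $(P_n\wedge j_n)^2-(P_n\wedge j)^2$ tends to that of $\av{p^2-(p\wedge j)^2}$, which is small when $j$ is large. Hence $(P_n\wedge j_n)^2$ is equi-integrable. Put $\pi_n=P_n\wedge j_n-\av p$. Since $P_n-P_n\wedge j_n\to0$ in $L^{2-\delta}(I\times\Omega)$, the sequence $\pi_n$ has property $(*)$, and Lemma \ref{ell}(ii) gives
\[
\dv u_n-\overline D-\M\pi_n\to0\quad\text{in }L^{2-\delta}(I\times\Omega).
\]
The function $\pi_n$ is the sum of a part bounded in $L^\infty$ and a part that is uniformly as small as we wish in $L^2$. By Lemma \ref{ell}(i) and (ii), $(\M\pi_n)^2$ is therefore equi-integrable. It follows that, weakly in $L^1(I\times\Omega)$,
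\[
\pi_n^2\rightharpoonup N^2,\qquad\pi_n\M\pi_n\rightharpoonup\Cov(p,D),\qquad(\M\pi_n)^2\rightharpoonup\Var(D).
\]
Let $\Phi=\psi(t)\phi(x)$ with $\psi\in C(I)$ and $\phi\in C_c^\infty(\Omega)$. By \eqref{cpt} and Lemma \ref{ell}(iii), both $\Phi\M\pi_n-\M(\Phi\pi_n)$ and $(\Phi\pi_n)_\Omega$ tend to $0$ in $L^2(I\times\Omega)$. Lemma \ref{ell}(i), applied to $\Phi\pi_n$, gives in the limit
\[
\iint\Phi^2\Cov(p,D)\ge c\iint\Phi^2N^2,\qquad\iint\Phi^2\Var(D)\le C\iint\Phi^2N^2 .
\]
Since $\Phi$ and $I$ are arbitrary, \eqref{cov} follows.

\step{Step 3: the initial layer.}
Put $\ell^2=\av{(\sqrt\rho-\sqrt{\rho_0})^2}=r-2\sqrt{\rho_0}\,\av{\sqrt\rho}+\rho_0$. In this step, limits as $t\to0$ are taken outside a null set of times. We prove that
\begin{equation}\label{layer}
\|\ell(t)\|_1\to0,\qquad\text{and}\qquad\|\ell(t)\|_2\to0\ \text{ if }\mu_s=0 .
\end{equation}
Let $q=(\frac12\sqrt s-\frac1j)_+\wedge j$. Then $|b_q|\le\sqrt s$, and $b_q\to-\sqrt s$ as $j\to\infty$. For smooth $\phi\ge0$, \eqref{appr} and \eqref{omega} give
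\[
\int\phi\,b_q(\rho_n(t))\le\int\phi\,b_q(\rho_n(0))+C_\phi\,\omega(t)+o(1),
\]
with $C_\phi$ independent of $j$ and $n$. Letting $n\to\infty$ and then $j\to\infty$, we obtain for a.e. $t$
\[
\int\phi\,\av{\sqrt\rho}(t)\ge\int\phi\sqrt{\rho_0}-C_\phi\,\omega(t).
\]
Since $\av{\sqrt\rho}(t)$ is bounded in $L^2$, it follows that $\liminf_{t\to0}\int\psi\av{\sqrt\rho}(t)\ge\int\psi\sqrt{\rho_0}$ for all nonnegative $\psi\in L^2$. Take $\psi=\phi\sqrt{\rho_0}$ with $\phi\ge0$ continuous, and use $r(t)\,dx\to\mu$. This gives
\[
\limsup_{t\to0}\int\phi\,\ell^2(t)\le\int\phi\,d\mu_s .
\]
The choice $\phi=1$ proves the second assertion in \eqref{layer}. For the first, choose $0\le\phi\le1$ such that $\int\phi\,d\mu_s$ and $|\{\phi<1\}|$ are both small, and use
\[
\|\ell\|_1\le|\Omega|^{1/2}\Big(\int\phi\,\ell^2\Big)^{1/2}+|\{\phi<1\}|^{1/2}\|\ell\|_2 .
\]

On $\{r>0\}$ define
\[
z=\rho/r,\qquad h=\av{(\sqrt z-1)^2}^{1/2}=\big(2-2\av{\sqrt z}\big)^{1/2}\in[0,\sqrt2].
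\]
The triangle inequality in $L^2(\nu_{t,x})$ gives
\begin{equation}\label{hl}
|\sqrt r-\sqrt{\rho_0}|\le\ell,\qquad\sqrt r\,h\le2\ell .
\end{equation}
Since $r\in C((0,T];L^1)$, \eqref{layer} and \eqref{hl} show that $r$ satisfies \eqref{init}, and that $r\in C([0,T];L^1)$ if $\mu_s=0$.

\step{Step 4: regular and singular trajectories.}
Let $\eta$ be the measure given by Lemma \ref{traj} for $(r,u)$. From now on, functions are evaluated along a curve $X$, and we discard countably many $\eta$-null sets. By Lemma \ref{traj}(i), $\av{p^2+D^2}$ is integrable on $(\tau,T)$ for every $\tau>0$. By Lemma \ref{traj}(iii) and \eqref{limren},
\begin{equation}\label{along}
\Big(\frac{\av{b_q}}r\Big)'\le-\frac{\av{qD}}r\quad\text{in }\mathcal D'(0,T),
\end{equation}
with equality in cases (I) and (II). In case (III), $q$ must be nondecreasing. We use \eqref{along} only for countably many functions $q$. Adding a linear function to $b_q$ does not affect it.

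Take $q=(\frac12\sqrt s-\frac1j)_+\wedge j$ and let $j\to\infty$. This gives $(\av{\sqrt\rho}/r)'\ge\av{\sqrt\rho D}/(2r)$. Since $r'=-r\overline D$, we deduce $\av{\sqrt z}'\ge\frac12\Cov(\sqrt z,D)$. Using $\Var(\sqrt z)\le h^2$ and \eqref{cov}, we obtain
\begin{equation}\label{hode}
(h^2)'\le-\Cov(\sqrt z,D)\le ChN .
\end{equation}
In case (I) the first inequality is an equality, so $h^2$ is locally absolutely continuous.

The function $w=r^{-1/2}$ satisfies $w'=\frac12w\overline D$. By \eqref{push},
\begin{equation}\label{iso}
\int w^2F(t,X(t))\,d\eta\le\int_\Omega F(t,x)\,dx\qquad\text{for }F\ge0\text{ and a.e. }t .
\end{equation}
Put $J(t,X)=\int_0^t|w'|$. By Minkowski's inequality and \eqref{iso},
\begin{equation}\label{J}
\|J(t,\cdot)\|_{L^2(\eta)}\le\frac12\int_0^t\|\dv u\|_2<\infty .
\end{equation}
Hence $w(0+)$ exists and is finite on $\eta$-a.e. curve. We call the curve \emph{regular} if $w(0+)>0$, and \emph{singular} if $w(0+)=0$. On a regular curve, $r$ stays in a compact subset of $(0,\infty)$.

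By \eqref{push}, \eqref{layer} and \eqref{hl}, the average of $wh$ over $(0,t)$ tends to $0$ in $L^1(\eta)$ as $t\to0$. It therefore tends to $0$ $\eta$-a.e. along a sequence of times. Thus
\begin{equation}\label{h0}
\operatorname*{ess\,lim\,inf}_{t\to0}h(t)=0\quad\text{on $\eta$-a.e. regular curve}.
\end{equation}
By Fatou's lemma and \eqref{push}, the set of singular curves has measure at most $\sup_t\int_{\{r(t)>R\}}r(t)\,dx$, for every $R$. If $\mu_s=0$, then $r\in C([0,T];L^1)$, and this bound tends to $0$ as $R\to\infty$. So singular curves need be considered only in case (I), under \eqref{P2}.

\step{Step 5: the absence of oscillations propagates.}
We begin with a pointwise inequality. Suppose that $1/K\le r\le K$, and let $k\ge4K$. The constants in this step and the next may depend on $K$, but not on $k$ unless this is indicated. If $\rho\ge4r$, then $\rho\le4r(\sqrt z-1)^2$. Together with Markov's inequality, this gives
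\begin{equation}\label{tl}
\av{\rho\one_{\{\rho>k\}}}\le Ch^2,\qquad\nu(\rho>k)\le\min\Big(\frac14,\frac{Ch^2}k\Big).
\end{equation}
Since $q_k$ vanishes for $\rho\le k$, we have $\av{q_k}^2\le\nu(\rho>k)\av{q_k^2}$. Since $q_k$ is a $1$-Lipschitz function of $p$, we also have $\Var(q_k)\le N^2$. Therefore
\begin{equation}\label{qk}
\av{q_k^2}\le\tfrac43N^2,\qquad\av{q_k}\le Ck^{-1/2}hN .
\end{equation}
Next, for all $s\ge0$,
\[
\big(p(s)\wedge\lambda_k-p(r)\big)^2\le C\Lambda_k\big(\sqrt{s/r}-1\big)^2 .
\]
For $s\le4K$ this holds because $p$ is bounded on $[0,4K]$ and Lipschitz on $[1/(2K),4K]$, and $\Lambda_k\ge c_0^2$. For $s>4K$ it follows from $(\sqrt{s/r}-1)^2\ge s/(4K)$ and the definition of $\Lambda_k$. Thus $\Var(p\wedge\lambda_k)\le C\Lambda_kh^2$. We now write
\[
\av{q_kD}=\Cov(p,D)-\Cov(p\wedge\lambda_k,D)+\av{q_k}\overline D .
\]
By \eqref{cov}, \eqref{qk} and Young's inequality,
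\begin{equation}\label{key}
\av{q_kD}\ge cN^2-C\Big(\Lambda_k+\frac{\overline D^2}k\Big)h^2 .
\end{equation}

We claim the following.

\smallskip
\emph{Let $t_0\in[0,T)$. Suppose that along a curve $1/K\le r\le K$ on $(t_0,T)$, that $\av{p^2+D^2}\in L^1(t_0,T)$, and that $\operatorname*{ess\,lim\,inf}_{t\downarrow t_0}h=0$. Then $h=0$ a.e. on $(t_0,T)$.}

\smallskip
Fix $k\ge4K$. In case (III), take $k$ so large that $q_k$ is nondecreasing. By \eqref{tl}, $0\le\av{H_k^j}/r\le Cjh^2$. Integrate \eqref{along} with $q=q_k\wedge j$, starting from Lebesgue points that tend to $t_0$ and at which $h\to0$. Then let $j\to\infty$, using dominated convergence. For a.e. $t>t_0$ we obtain $\int_{t_0}^t\av{q_kD}/r\le0$. By \eqref{key},
\[
\int_{t_0}^tN^2\le C_k\int_{t_0}^t(1+\overline D^2)h^2 .
\]
Integrating \eqref{hode} in the same way gives
\[
h^2(t)\le C\int_{t_0}^t(h^2+N^2)\le C_k\int_{t_0}^t(1+\overline D^2)h^2 ,
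\]
and Gronwall's lemma proves the claim.

In cases (II) and (III), $\eta$-a.e. curve is regular. By \eqref{iso}, $\av{p^2+D^2}\in L^1(0,T)$ along it. The claim with $t_0=0$ and \eqref{h0} then give $h=0$.

In case (I) the dissipation may fail to be integrable at $t=0$. By the claim with $t_0>0$, it is enough to show that, along $\eta$-a.e. curve, $h$ vanishes on some interval $(0,t_*)$. This is done in the next two steps, where $t_j=2^{-j}T$.

\step{Step 6: regular trajectories in case (I).}
By \eqref{smooth}, $\int_0^Tt\|\dv u\|_2^2\,dt\le C\sum_jt_j^{1/\gamma}<\infty$. Hence \eqref{iso} shows that, along $\eta$-a.e. regular curve,
\begin{equation}\label{tD}
\int_0^Tt\,\overline D^2\,dt<\infty .
\end{equation}
Fix such a curve, and $K$ such that $1/K\le r\le K$ on $(0,T)$. The constants may now depend on the curve.

Put $e_k=\av{H_k}/r$. By \eqref{tail}, $H_k\le Cp^2$, so we may let $j\to\infty$ in the equality \eqref{along} with $q=q_k\wedge j$. Thus $e_k$ is locally absolutely continuous and $e_k'=-\av{q_kD}/r$. Let $k\ge4K$ and $N_k^2=N^2+\Lambda_kh^2$. By \eqref{tl} and \eqref{qk},
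\[
\av{p^2\one_{\{\rho>k\}}}\le2\av{q_k^2}+2\Lambda_k\av{(1+\rho)\one_{\{\rho>k\}}}\le CN_k^2 .
\]
We combine this with \eqref{tail}, \eqref{tl} and the Cauchy--Schwarz inequality. Using also \eqref{key}, we obtain
\[
e_k\le Ck^{-1/2}hN_k,\qquad e_k'+cN_k^2\le C\Big(k^{2\gamma-1}+\frac{\overline D^2}k\Big)h^2 .
\]
Put $h_j=\sup_{(0,t_j)}h$. We may assume $h_j>0$ for all $j$, since otherwise there is nothing to prove. For large $j$, apply Lemma \ref{ode} on $[t_j/4,t_j]$ with $k=2^{j/\gamma}$. By \eqref{tD},
\[
\int_{t_j/2}^{t_j}N^2\le Ch_j^2\Big(\frac1{kt_j}+t_jk^{2\gamma-1}+\frac1k\int_{t_j/4}^{t_j}\overline D^2\Big)\le Ch_j^2\,t_j^{-1+1/\gamma}.
\]
The sequence $h_j$ is nonincreasing. The Cauchy--Schwarz inequality and summation over dyadic intervals therefore give $\int_0^{t_j}N\le Ch_jt_j^{1/(2\gamma)}$. On the other hand, \eqref{hode} and \eqref{h0} give $h(t)\le C\int_0^tN$. Thus
\[
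h_j\le Ct_j^{1/(2\gamma)}h_j ,
\]
which forces $h_j=0$ for large $j$.

\step{Step 7: singular trajectories in case (I).}
Here \eqref{P2} holds. By \eqref{J}, \eqref{L1} and Fatou's lemma,
\[
\liminf_{j\to\infty}t_j^{-1/(2\gamma)}J(t_j,X)<\infty\quad\text{for $\eta$-a.e. }X .
\]
On a singular curve, $w\le J(t_j,X)$ on $(0,t_j)$. So there is $c(X)>0$ such that $r^\gamma\ge c(X)/t_j$ on $(0,t_j)$ for infinitely many $j$. Consequently
\begin{equation}\label{inf}
r(t)\to\infty\ \text{ as }t\to0,\qquad\int_0^tr^\gamma=\infty\ \text{ for every }t>0 .
\end{equation}

Put $G(s)=s\int_1^s\xi^{\gamma-2}\,d\xi$ and $e=\av{G(z)}$. We use the equality \eqref{along} with $q=(s^\gamma-\frac1j)_+\wedge j$, replacing $b_q$ by $s\int_1^sq(\xi)\xi^{-2}d\xi$. This function is dominated by $|G|\le Cp^2$. Letting $j\to\infty$ gives $(\av{G(\rho)}/r)'=-\av{\rho^\gamma D}/r$. Moreover $G(rz)=r^\gamma G(z)+zG(r)$ and $(\gamma-1)e+1=\av{z^\gamma}$. Hence $e=r^{-\gamma}(\av{G(\rho)}-G(r))$ is locally absolutely continuous, and
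\begin{equation}\label{eode}
e'=(\gamma-1)\overline De-\av{z^\gamma D}+\overline D=-\Cov(z^\gamma,D).
\end{equation}

Let $V^2=\Var(z^\gamma)$ and $m=\av{z^\gamma}\ge1$. The inequality $y^{1/\gamma}\ge1-|1-y|$, applied to $y=z^\gamma/m$, gives $m^{-1/\gamma}\ge1-V/m$. Thus $V\ge m(1-m^{-1/\gamma})\ge(m-1)/\gamma$, and
\begin{equation}\label{V}
\av{(z^\gamma-1)^2}\le(1+\gamma^2)V^2 .
\end{equation}
The function $G(z)-z+1$ is nonnegative and vanishes only at $z=1$. It is at most $C|z^\gamma-1|\,|\sqrt z-1|$, as one sees by comparing the two sides near $0$, $1$ and $\infty$. Since $\av z=1$ and $h\le\sqrt2$, we deduce from \eqref{V} that
\begin{equation}\label{eV}
0\le e\le CV,\qquad\text{and}\quad e=0\ \text{ only if }h=0 .
\end{equation}

Write $p=as^\gamma+\tilde p$, and let $\varepsilon>0$. By \eqref{P2} there is $s_0$ such that $|\tilde p'|\le\frac\varepsilon2\gamma s^{\gamma-1}$ for a.e. $s>s_0$. Since $\tilde p$ is bounded on $[0,s_0]$, we have, for all sufficiently large $r$,
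\[
|\tilde p(s)-\tilde p(r)|\le\varepsilon|s^\gamma-r^\gamma|\qquad\text{for every }s\ge0 .
\]
By \eqref{V}, $\Var(\tilde p)^{1/2}\le C\varepsilon r^\gamma V$, and so $|N-ar^\gamma V|\le C\varepsilon r^\gamma V$. Fix $\varepsilon$ small enough. Then \eqref{cov} gives, for large $r$,
\[
ar^\gamma\Cov(z^\gamma,D)=\Cov(p,D)-\Cov(\tilde p,D)\ge cN^2-C\varepsilon r^\gamma VN\ge c'r^{2\gamma}V^2 .
\]
By \eqref{inf}, \eqref{eode} and \eqref{eV}, there is $t_*>0$ such that
\[
e'\le-c\,r^\gamma e^2\quad\text{a.e. on }(0,t_*).
\]
If $e(t)>0$ for some $t<t_*$, then $e>0$ on $(0,t)$, and $1/e(t)\ge c\int_\tau^tr^\gamma$ for every $\tau\in(0,t)$. This contradicts \eqref{inf}. Hence $e=0$, and so $h=0$, on $(0,t_*)$.

\step{Conclusion.}
In all cases, $h=0$ for a.e. $t$ along $\eta$-a.e. curve. By \eqref{push}, $h=0$ a.e. on $\{r>0\}$, so the first marginal of $\nu_{t,x}$ is the Dirac mass at $r$ there. The same is true on $\{r=0\}$, because $\rho\ge0$. Thus $\rho_n\to r$ in measure. The sequence is bounded in $L^\infty(0,T;L^1)$ and in $L^2((\tau,T)\times\Omega)$ for every $\tau>0$, so it converges in $L^1(Q)$. Finally $\av p=p(r)$, and $(r,u)$ is a weak solution with the stated properties.
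\end{proof}

\section{Construction of solutions}\label{constr}

We apply Theorem \ref{stability} three times: to remove an artificial diffusion, to remove a truncation of the pressure, and to reach general data.

\subsection{The approximate system}\label{apsys}

Suppose first that $\rho_0\in L^\infty(\Omega)$ and that $p(s)=\kappa s$ for large $s$, with $\kappa>0$. Put $\chi_n(s)=s_+\wedge n$. We cut off the flux as in \cite{BS}, and look for $\rho\in L^2(0,T;H^1(\Omega))$ with $\partial_t\rho\in L^2(0,T;H^1(\Omega)')$ and $\rho(0)=\rho_0$ such that
\begin{equation}\label{par}
\frac d{dt}\int_\Omega\rho\phi+\frac1n\int_\Omega\nabla\rho\cdot\nabla\phi=\int_\Omega\chi_n(\rho)\,u\cdot\nabla\phi\quad\text{for all }\phi\in H^1(\Omega),\qquad u=Sp(\rho_+)+u_f .
\end{equation}
The map $\rho\mapsto\chi_n(\rho)u$ is continuous on $L^2(Q)$, and
\[
\|\chi_n(\rho)u\|_2\le Cn\big(1+\|\rho\|_2+\|f\|_{W'}\big).
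\]
Freeze $\rho$ on the right-hand side of \eqref{par} and solve the heat equation. By the Aubin--Lions lemma, this defines a continuous compact map $\mathcal F$ on $L^2(Q)$. The $L^2$ energy estimate and Gronwall's lemma bound all solutions of $\rho=\theta\mathcal F(\rho)$, $0\le\theta\le1$. Schaefer's theorem therefore gives a solution $(\rho_n,u_n)$ of \eqref{par}, and $\rho_n\in C([0,T];L^2)$. Testing with $\rho_n\wedge0$ shows that $\rho_n\ge0$. Testing with $1$ shows that the mass is conserved.

\subsection{The limit of vanishing diffusion}\label{vanish}

Define $\beta$ by $\beta(0)=\beta'(0)=0$ and $\beta''=1/\max(1,\chi_n)$. For $s\ge0$ we have $0\le\beta(s)\le s^2/2$ and $\beta''(s)\ge1/(1+s)$. Also $\chi_n\beta''=q_*'$, where $q_*(s)=\int_0^s(\xi\wedge1)\,d\xi$. Testing \eqref{par} with $\beta'(\rho_n)$ gives
\[
\frac d{dt}\int_\Omega\beta(\rho_n)+\frac1n\int_\Omega\beta''(\rho_n)|\nabla\rho_n|^2+\int_\Omega q_*(\rho_n)\dv u_n=0 .
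\]
The function $p-\kappa q_*$ is bounded. By \eqref{diss} we obtain, uniformly in $n$,
\[
\int_Qp(\rho_n)^2+\frac1n\int_Q\frac{|\nabla\rho_n|^2}{1+\rho_n}\le C .
\]
In particular $\frac1n\nabla\rho_n\to0$ in $L^1(Q)$. The first relation in \eqref{appr} holds with
\[
R_n=\one_\Omega\Big(\frac1n\nabla\rho_n+(\rho_n-n)_+u_n\Big),
\]
and $R_n\to0$ in $L^1$ by \eqref{fluxtail}.

Let $q\in\mathcal Q$ be nondecreasing, and let $n$ be so large that $q$ is constant on $[n,\infty)$. Then $\chi_nb_q'=sb_q'$, $\chi_nb_q''=q'$ and $b_q''\ge0$. Testing \eqref{par} with $\phi\,b_q'(\rho_n)$, where $\phi\ge0$ is smooth, gives the second relation in \eqref{appr} with $R_n^q=\frac1n\one_\Omega b_q'(\rho_n)\nabla\rho_n$. This also tends to $0$ in $L^1$.

Theorem \ref{stability}(III) now yields a weak solution with $\rho\in C([0,T];L^1)$, $\rho(0)=\rho_0$ and $p(\rho)\in L^2(Q)$.

\subsection{General pressure laws and general data}

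\begin{proof}[Proof of Theorem \ref{main}]
Consider case (c). Put $p_n=p$ on $[0,n]$, and $p_n(s)=p(n)s/n$ for $s\ge n$. These laws satisfy \eqref{norm} with the same $c_0$. Section \ref{vanish} provides a weak solution $(\rho_n,u_n)$ for the pressure $p_n$ and the datum $\rho_0\wedge n$.

The function $H_1$ is nondecreasing, and on $[0,n]$ it is the same for $p_n$ as for $p$. The initial energies in \eqref{energy} are therefore at most $\int H_1(\rho_0)<\infty$. So $p_n(\rho_n)$ is bounded in $L^2(Q)$, and Theorem \ref{stability}(II) gives a solution with datum $\rho_0$. The bound on its energy follows from \eqref{energy}.

Consider now cases (a) and (b). Approximate $\mu_s$ weakly-$*$ by finite sums of Dirac masses located in $\Omega$, and spread each of them over a very small ball. This gives bounded functions $\theta_n\ge0$ with $\theta_n\,dx\to\mu_s$ and $|\{\theta_n\ne0\}|\to0$. We take $\theta_n=0$ if $\mu_s=0$. The data $\rho_0\wedge n+\theta_n$ are bounded, so case (c) provides a weak solution for each of them. These data converge to $\mu$ weakly-$*$ and to $\rho_0$ in measure. Theorem \ref{stability}(I) completes the proof.
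\end{proof}

\section{Application to nonlocal viscosities and open questions}\label{appl}

The tensor $A$ enters the proofs only through \eqref{mom} and Lemma \ref{ell}. The results therefore extend to nonlocal stresses of the kind considered in \cite{BB,BB2}.

\begin{proposition}\label{nonloc}
Let $\Omega=\T^d$, and let $\mathcal N$ be the convolution in space with a tensor-valued kernel in $L^1(\T^d)$. Suppose that $A\in L^\infty(Q)$ and that $A+\mathcal N$ satisfies \eqref{coer}. Then Theorems \ref{main}, \ref{trace} and \ref{stability} hold for the stress $(A+\mathcal N)\nabla u$.
\end{proposition}

\begin{proof}
The operator $\mathcal N$ is bounded on every $L^m$ and compact on $L^2$. The proofs of Lemma \ref{ell}(i) and (ii) are unchanged. The proof of (iii) acquires the extra term $[\mathcal N,\phi]\nabla v_n$, which tends to $0$ in $L^2$ by compactness.
\end{proof}

For power laws with $\gamma\ge1$, Theorems \ref{main} and \ref{trace} determine the admissible initial data completely. For other laws the picture is incomplete. Condition \eqref{P2} is used only in Step 7, where high densities must damp oscillations, and we do not know whether \eqref{P1} alone gives existence for singular data. We have not treated data of infinite energy for laws outside \eqref{P1}, and we make no claim about uniqueness.

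\section*{Appendix: elliptic estimates}

We prove Lemma \ref{ell} at a fixed time.

\medskip\noindent\emph{Proof of (i).} Let $v=S\pi$. Then $\int\pi\M\pi=\int A\nabla v:\nabla v\ge\alpha\|\nabla v\|_2^2$, which also gives $\|\nabla v\|_2\le C\|\pi\|_2$. Ne\v cas' inequality (see \cite{NS}) and the equation give
\[
\|\pi-\pi_\Omega\|_2\le C\|\nabla\pi\|_{W'}\le C\|\nabla v\|_2 .
\]

\medskip\noindent\emph{Proof of (ii).} This is an estimate of Meyers type \cite{Me}. Let $\Pi$ be the orthogonal projection of $L^2(\Omega)^{d\times d}$ onto $\nabla W$. It is bounded on $L^m$ for $3/2\le m\le3$. On the torus this is Calder\'on--Zygmund theory. In a Lipschitz domain it is the theorem of Jerison and Kenig \cite{JK} that $\Delta:W_0^{1,m}\to W^{-1,m}$ is an isomorphism in this range; the case $d=1$ is elementary.

Put $\mathcal B=\Pi-\theta\,\Pi A\Pi$. By \eqref{coer}, for a fixed small $\theta>0$,
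\[
\|\mathcal B\|_{L^2\to L^2}^2\le1-2\theta\alpha+\theta^2\|A\|_{L^\infty}^2<1 .
\]
By the Riesz--Thorin theorem there is $\delta>0$ such that the norm of $\mathcal B$ on $L^{2\pm\delta}$ is less than $1$, uniformly in $t$. The equation for $v=S\pi$ reads $\nabla v=\mathcal B\nabla v+\theta\,\Pi(\pi\,\mathrm{Id})$. Hence
\[
\nabla v=\theta\sum_{i\ge0}\mathcal B^i\,\Pi(\pi\,\mathrm{Id}).
\]
This proves (ii). It also shows that $S(t)\pi$ is measurable in $t$.

\medskip\noindent\emph{Proof of (iii).} Let $\pi_n\rightharpoonup0$ in $L^2$ and put $v_n=S\pi_n$. Then $v_n\rightharpoonup0$ in $W$ and $v_n\to0$ in $L^2$. For $\psi\in W$, test the equation for $v_n$ with $\phi\psi$. This gives
\[
\int A\nabla\big(\phi v_n-S(\phi\pi_n)\big):\nabla\psi=\int A(v_n\otimes\nabla\phi):\nabla\psi-\int A\nabla v_n:(\psi\otimes\nabla\phi)+\int\pi_n\,\psi\cdot\nabla\phi .
\]
By Rellich's theorem, the right-hand side tends to $0$ uniformly for $\|\nabla\psi\|_2\le1$. By \eqref{coer}, $\nabla(\phi v_n-S(\phi\pi_n))\to0$ in $L^2$. Taking the trace, and using $v_n\to0$ once more, we obtain $\phi\M\pi_n-\M(\phi\pi_n)\to0$ in $L^2$. \qed

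\end{document}
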